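\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\bg}{\mathcal{B}G}
\newcommand{\ci}{\mathcal I}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\fk}{\mathfrak K}
\newcommand{\Xh}{\widehat X}
\newcommand{\fh}{\hat f}
\newcommand{\Ct}{\widetilde C}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum K-theory of gerbes]{Quantum K-theory of gerbes with finite structure group}
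\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N35. Secondary: 14H10, 19L10, 20C15}

\begin{abstract}
We prove a decomposition theorem for the quantum K-theory of any gerbe with finite structure group $G$ over a smooth projective variety. It holds in all genera, with descendants, and equivariantly for permutations of the marked points. The potential of the gerbe is obtained from a twisted potential of an \'etale cover of the base by an explicit operator, built from the action of $SL_2(\nz)$ on commuting pairs in $G$. Over a point, this lifts the theorem of Jarvis and Kimura on $\bg$ from cohomology to K-theory.
\end{abstract}

\maketitle

\section{Introduction}

T. Jarvis and T. Kimura \cite{JK} computed the Gromov--Witten invariants of the classifying stack $\bg$ of a finite group. They showed that its potential is a sum of copies of the potential of a point, one for each irreducible representation $\rho$, with genus $g$ weighted by $(\dim\rho/|G|)^{2-2g}$. This is the first case of the decomposition conjecture \cite{HHPSA}, according to which a $G$-gerbe $Y$ over $X$ has the same theory as an \'etale cover of $X$ twisted by a flat $\nc^\times$-gerbe. For cohomological invariants and trivial band, the conjecture is proved in \cite{AJT,TT}.

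Much less is known about the K-theoretic invariants. Tonita and Tseng \cite{ToTs} related them to cohomological ones in genus zero. Tseng \cite{Ts} asked whether they decompose. He computed the genus-zero invariants of root gerbes with insertions pulled back from $X$, and left open both higher genus and general insertions. Physical arguments predict $k^2$, rather than $k$, copies of $X$ for a banded $\nz/k$-gerbe \cite{SZ,HMSZ}, and this is checked in \cite{HMSZ} for the quantum K-ring of a classifying stack.

In this paper we answer Tseng's question for every $G$-gerbe $Y$ over a smooth projective variety $X$. There is no restriction on the group, the band, the genus or the insertions, and we work in Givental's permutation-equivariant theory \cite{Gi}. The dual space is an \'etale cover $\Xh$ of $X$ whose sheets are the irreducible representations of the Drinfeld double of $G$. It carries a class $c\in H^2(\Xh,\nc^\times)$. Up to dilaton shifts and unstable terms, Theorem~\ref{main} reads
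\[
Z_Y(t)=\bigl(e^{\Delta}Z_{\Xh,c}\bigr)(Rt).
\]
Here $R(q)$ is a matrix given by a character sum near each root of unity, and $\Delta$ is a second-order operator determined by $R$. When $c$ is trivial, $Z_{\Xh,c}$ is the usual K-theoretic potential of $\Xh$. In general the twist is a weight in the fixed point formula.

For $Y=\bg$ the theorem reduces all K-theoretic invariants to those of a point, and the formula of \cite{JK} is recovered by taking ranks. The cohomological theory remembers only the dimensions of the irreducible representations of $G$, whereas the K-theory is equivalent to the modular data of its double. We also show that for $G\ne1$ the theory is never a plain direct sum of point theories.

Expanding at roots of unity and summing over the strata of Kawasaki's formula are the methods of Givental and Tonita \cite{GT,Gi}; operators like $\Delta$ go back to \cite{GK}. The bundles that we meet are conformal blocks of finite gauge theory \cite{FQ}. Our computation of their Chern characters is modelled on the result of \cite{MOPPZ} for Verlinde bundles, and the traces on their fibres are invariants of finite-order mapping tori, as in \cite{An}. We do not treat gerbes over an orbifold base, nor do we discuss the small quantum K-ring.

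\subsection{Conventions and notation}

We work over $\nc$. A $G$-gerbe $Y\to X$ is a stack which is \'etale locally $X\times\bg$, and $IY$ is its inertia stack. We put $\be(\alpha)=\exp(2\pi i\alpha)$, and $\eu$ is the topological Euler characteristic. Cohomology has complex coefficients, and odd classes obey the sign rule. Smooth forms on a singular space are restrictions of forms on local ambient manifolds; closed ones define cohomology classes \cite{BH}.

\section{Orbifold stable maps into a gerbe}

\subsection{The dual space}

Let $\Lambda$ be the set of isomorphism classes of simple vector bundles on $I\bg=[G/G]$. An element $b=([\gamma],\rho)$ consists of a conjugacy class and an irreducible representation of the centralizer $C(\gamma)$. Put
\[
\rho(\gamma)=\be(h_b),\quad 0\le h_b<1,\qquad
\nu_b=\frac{\dim\rho}{|C(\gamma)|},\qquad b^*=([\gamma^{-1}],\rho^\vee).
\]
Then $h_{b^*}=h_b$. Let $\one$ be the trivial representation on the identity class. For commuting $\gamma,\delta\in G$, let $\chi_b(\gamma,\delta)$ be the trace of $\delta$ on the fibre of $b$ at $\gamma$. The $\chi_b$ form an orthonormal basis of the conjugation-invariant functions on commuting pairs, for the product $\langle F,F'\rangle=|G|^{-1}\sum F\overline{F'}$.

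The simple bundles on the fibres of $IY\to X$ form a finite \'etale cover $\Xh\to X$ with fibre $\Lambda$, on which $h$ and $\nu$ are locally constant. Put $H=H^*(\Xh)$. An $\Aut(G)$-invariant matrix indexed by $\Lambda$ is a locally constant function on $\Xh\times_X\Xh$, and so acts on $H$. A vector bundle $E$ on $IY$ is, locally on $X$, a sum $\bigoplus_b b\otimes E_b$. Given a connection on $E$, the Chern character forms of the $E_b$ glue on $\Xh$ and define $\ch E\in H$. We also write $\one$ for the structure sheaf of the untwisted sector and for its class in $H$.

By Schur's lemma, the local choices of a bundle in the isomorphism class $b$ form a flat $\nc^\times$-gerbe on $\Xh$. Its class is a homomorphism
\[
c:H_2(\Xh,\nz)\to\nc^\times,
\]
which we normalize as follows. Given a finely triangulated oriented surface mapping to $\Xh$, choose representatives over the faces and isomorphisms across the edges. Composing the isomorphisms clockwise around a vertex gives a scalar, and the value of $c$ is the product of these scalars.

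\subsection{The stack and its morphisms}

Let $\M_{g,n}(Y,\beta)$ be the stack of twisted stable maps \cite{AV} with a section of each marked gerbe, whose coarse map has class $\beta\in H_2(X,\nz)$. It has a virtual structure sheaf \cite{Lee,ToTs}, evaluation maps $ev_i$ to $IY$, and a proper quasi-finite morphism
\[
\pi:\M_{g,n}(Y,\beta)\to\M_{g,n}(X,\beta).
\]
At a marked point with stabilizer $\mu_o$, the map $ev_i$ records the generator which acts on the tangent line by $\be(1/o)$. This is the clockwise holonomy. The cotangent line along the section is an $o$th root of the coarse cotangent line $L_i$.

A vector bundle $E_i$ on $IY$ is a sum of subbundles $E_i^{(h)}$, $0\le h<1$, on which the tautological automorphism acts by $\be(h)$. Put
\[
\ce_i=\bigoplus_h ev_i^*E_i^{(h)}\otimes L_i^{h},\qquad
V=\pi_*(\ce_1\otimes\dots\otimes\ce_n).
\]
Descendants are further integral powers of $L_i$. Nothing is lost in this way: for an exponent outside $h+\nz$, the group $\mu_o$ acts nontrivially and the pushforward is zero. The insertions of \cite{ToTs,Ts} are those with $h=0$; the full group $K(IY)$ is used in \cite{Zh}.

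Let $(C,f)$ be a map to $X$ from a smooth curve, and let $C^\circ$ be the complement of the marked points $p_i$. Its lifts to twisted maps are the sections $P$ of $f^*Y$ over $C^\circ$. A nonzero tangent vector $v_i$ at $p_i$ determines a fibre $P_{v_i}$, with clockwise holonomy $\gamma_i$. For simple bundles $b_i$ on the fibres of $IY$ over $f(p_i)$, put
\[
V_C(b_1,\dots,b_n)=\bigoplus_{[P]}\Bigl(\bigotimes_i b_i(P_{v_i},\gamma_i)\Bigr)^{\Aut P}.
\]
Let $\Pi_\alpha$ be parallel transport from $v_i$ to $\be(\alpha)v_i$, so that $\gamma_i=\Pi_{-1}$. We identify the spaces attached to these two vectors by
\begin{equation}\label{transport}
\be(h_{b_i}\alpha)\,\Pi_\alpha .
\end{equation}
This has no monodromy, and it accounts for the factor $L_i^{h_{b_i}}$.

For a node $e$, let $N_e$ be the smoothing line bundle, defined near the locus where $e$ persists, and let $\tau_e$ be its section cutting out that locus.

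\begin{prop}\label{local}
The morphism $\pi$ is flat, $\pi^*\co^{\vir}=\co^{\vir}$, and $V$ is a vector bundle, with no higher direct images. Near a stable map $(C,f)$ with normalization $\Ct$, and equivariantly for its automorphisms,
\begin{equation}\label{factor}
V\cong\bigoplus_{(b_i),(b_e)}V_{\Ct}\bigl((b_i),(b_e,b_e^*)\bigr)\otimes
\bigotimes_i\bigl(L_i^{h_{b_i}}\otimes ev_i^*E_{i,b_i}\bigr)\otimes\bigotimes_eN_e^{-h_{b_e}}.
\end{equation}
Two such descriptions differ by locally constant matrices on the first factors, where $N_e$ is trivialized by $\tau_e$ if the node $e$ has been smoothed.
\end{prop}

The fractional powers record the dependence on frames: rescaling a frame of $L_i$ or $N_e^{-1}$ by a unit $u$ rescales the trivialization by $u^h$.

\begin{proof}
Since $Y\to X$ is \'etale, a lift to $Y$ of a map from a twisted curve deforms uniquely. Hence $\M_{g,n}(Y,\beta)$ is \'etale over the base change of $\M_{g,n}(X,\beta)$ from prestable curves to twisted curves with sections, and the relative obstruction theories agree. This base change locally extracts roots of the $L_i$ and of the pairs $(N_e,\tau_e)$ \cite{Ol}. It is flat, which gives the first two claims.

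As $\pi$ is proper and quasi-finite, over a small chart it is a disjoint union of quotients $[U/K]$. Here $U$ is given by equations $s_e^{o_e}=\tau_e$, and the finite group $K$ acts on the $s_e$ by characters. The bundles $ev_i^*b_i$ are representations of $K$. So $V$ is a sum of constant vector spaces, multiplied by the monomials $\prod s_e^{k_e}$ with $0\le k_e<o_e$ and by the factors at the marked points. The \'etaleness above shows that these descriptions are glued by locally constant matrices.

It remains to identify the constant spaces. The total space of a versal deformation of the prestable curve $C$ retracts onto $C$, so $f^*Y$ extends over it. The $[U/K]$ are pulled back from the analogous stacks over the base of this deformation, and we may compute on a nearby smooth curve. A section there is a section over $\Ct^\circ$ together with, at each node, an isomorphism between the two boundary objects of $IY$, one of them with its holonomy inverted. By the Peter--Weyl theorem, the functions on the set of such isomorphisms form $\bigoplus_b b\otimes b^*$. The smoothing parameter is the product of the tangent vectors on the two branches, so turning it once counterclockwise acts on the summand $b$ by $\be(-h_b)$. This summand is therefore the coefficient of $s_e^{o_eh_b}$.
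\end{proof}

\section{K-theoretic invariants and the fixed point formula}

\subsection{The potential function}

From now on domains may be disconnected. Let $N=\deg\omega_{\log}$, the sum of $2g-2+n$ over the connected components. Following \cite{Gi}, choose inputs $t_r\in K(IY)\otimes\nc[q^{\pm1}]$ for $r\ge1$, and put
\[
Z_Y(t)=\sum_{N,\beta,n}\frac{\epsilon^NQ^\beta}{n!}\sum_{\sigma\in S_n}
\operatorname{str}\Bigl(\sigma\Bigm|H^*\bigl(\M^\bullet_{N,n}(Y,\beta),\co^{\vir}\otimes t_\sigma\bigr)\Bigr).
\]
In $t_\sigma$, each $r$-cycle of $\sigma$ receives the input $t_r$. A monomial $Eq^k$ stands for $\ce\otimes L^k$ at every point of the cycle. The trace is additive in each input, and it is extended linearly. The connected correlators are recovered from $Z_Y$ by M\"obius inversion \cite[\S1]{Gi}.

Let $\ci$ be the stack of triples $(C,f,\phi)$, where $(C,f)$ is a stable map to $X$ with unordered markings and $\phi$ is an automorphism of it. Let $\Sigma=C/\phi$ be the coarse quotient. The stack $\ci$ has a virtual class, defined by the invariant part of $R\Gamma(f^*T_X)$ relative to the smooth stack $\fk$ of curves with an automorphism of finite order. We weight the components of these curves by degrees, as in \cite{Co}, so that the morphisms forgetting marked points are base changes of morphisms between stacks of curves.

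For a bundle $A$ with eigenbundles $A_\lambda$ under $\phi$, put
\[
\ch^\phi A=\sum_\lambda\lambda\ch A_\lambda,\qquad
\td^\phi A=\frac{\td A_1}{\ch^\phi\bigl(\lambda_{-1}(A/A_1)^\vee\bigr)}.
\]
By the projection formula and the virtual Lefschetz--Kawasaki formula (\cite{To}; see \cite[\S2]{Gi} for this setting),
\begin{equation}\label{kawasaki}
Z_Y=\int_{[\ci]^{\vir}}\epsilon^NQ^\beta\,\ch^\phi(V)\,\td^\phi(T^{\vir}),
\end{equation}
where $V$ now includes the descendants. We will repeatedly use one special value. If $\phi$ cyclically permutes line bundles $\ell_1,\dots,\ell_r$ with Chern class $y$, and $q=\ch^\phi(\bigotimes\ell_i)=\zeta e^{ry}$, then
\begin{equation}\label{cyclic}
\td^\phi\Bigl(\bigoplus\ell_i^\vee\Bigr)=
\begin{cases}1/(1-q)&\text{if }\zeta\ne1,\\ -y/(1-q)&\text{if }\zeta=1.\end{cases}
\end{equation}

For the $j$th orbit of marked points, of length $r_j$, the cotangent lines give in this way $q_j=\zeta_je^{z_j}$, with $z_j=r_j\psi_j$. We replace $t_r$ by the family of expansions $\Psi^r\ch t_r(\zeta e^z)\in H[[z]]$, indexed by the roots of unity $\zeta$, where $\Psi^r$ multiplies $H^{2i}$ by $r^i$. We keep the name $t_r$ for this family. Its Taylor coefficients will be our variables.

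We next represent $\ch^\phi V$ by a form. The stack of stable maps with a chosen node is finite and unramified over the stack of stable maps. On a neighbourhood of it, choose a connection on $N_e$ for which $\tau_e$ is parallel outside a thin tube about its zero locus. Let $y_e$ be the Chern form of $N_e^{-1}$. Then $-y_e$ is supported in the tube and represents the localized Euler class of $(N_e,\tau_e)$. For given $N$ and $\beta$, cover the moduli stack and $\ci$ by finitely many small charts. Take the tubes so thin that a chart meets only those belonging to nodes of its central curve.

On $\ci$ the forms $y_e$ agree along an orbit $O$ of nodes. If $O$ has length $r$, put $y_O=y_e$, $z_O=ry_O$ and $q_O=\zeta_Oe^{z_O}$, where $\phi^r$ acts on $N_e^{-1}$ by $\zeta_O$. Call $O$ \emph{balanced} if $\zeta_O=1$. A balanced orbit defines a smooth local divisor in $\fk$, while an unbalanced orbit cannot be smoothed.

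\begin{prop}\label{chern}
The class $\ch^\phi V$ is represented by a form which, in the chart centred at $(C,f,\phi)$, equals
\begin{equation}\label{chernform}
\sum_{(b_j)}\tr\Bigl(\phi\,e^{\sum_eh_{b_e}y_e}\Bigm|\bigoplus_{(b_e)}V_{\Ct}\Bigr)
\prod_je^{h_{b_j}z_j}\,ev_j^*t_{r_j,b_j}(q_j).
\end{equation}
Here all points of the $j$th orbit carry the label $b_j$.
\end{prop}

\begin{proof}
Choose connections on the inputs and, symmetrically, on the $L_i$. Give \eqref{factor} the product connection which is trivial on the first factors. Since $\tau_e$ is parallel outside its tube, these connections glue, by the last assertion of Proposition~\ref{local}. Now take the trace of $\phi$ times the exponential of the curvature. Only labellings invariant under $\phi$ contribute, and a cyclic permutation of $r$ copies of $E_b$ contributes $\Psi^r\ch E_b$.
\end{proof}

Formula \eqref{chernform} defines $Z_Y$ for arbitrary families $t_r$ with values in $H[[z]]$. Each coefficient of $\epsilon^NQ^\beta$ is a polynomial in finitely many variables.

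The \emph{twisted potential} of $\Xh$ is defined on the stack of triples $(C,\fh,\phi)$ with target $\Xh$:
\[
Z_{\Xh,c}(u)=\int_{[\ci(\Xh)]^{\vir}}\epsilon^NQ^\beta\,c(\fh_*[\Sigma])\prod_jev_j^*u_{r_j}(q_j)\;\td^\phi(T^{\vir}).
\]
Degrees are measured in $X$. For $c=1$ this is the K-theoretic potential of $\Xh$, by \eqref{kawasaki}. For $\phi=1$ the weight is the usual twist $Q^d\mapsto c(d)Q^d$. An $M$-fold cover of a quotient of degree $d$ receives $c(d)Q^{Md}$, in keeping with the rule that Adams operations fix complex scalars.

\subsection{Dilaton shifts}

A smooth point of $C$ is \emph{rotated} if some power of $\phi$ fixes it and acts nontrivially on its tangent line. A node is \emph{swapped} if some power of $\phi$ exchanges its two branches. Call $(C,f,\phi)$ \emph{fully marked} if all rotated points are marked and no node is swapped. This condition is open and closed on $\ci$: rotated points persist under deformation, and smoothing a node creates rotated points exactly when the node is swapped. Let $Z^\circ_Y$ and $Z^\circ_{\Xh,c}$ be the contributions of the fully marked triples.

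Define two families of inputs by
\[
v'_r=\begin{cases}\epsilon^{-r}(1-q)&\text{at }\zeta=1,\\0&\text{at }\zeta\ne1,\end{cases}
\qquad
v''_r=\begin{cases}0&\text{at }\zeta=1,\\ \epsilon^{-r}(1-q)&\text{at }\zeta\ne1.\end{cases}
\]
Each of our potentials is $Z=\exp F$, where $F$ is the contribution of the triples with $\Sigma$ connected. For a shift $s$, let $Z(t+s)_{\st}$ be the exponential of $F(t+s)$ with the monomials $\epsilon^NQ^0$, $N\le0$, deleted. The deleted terms are those which become unstable when the points carrying $s$ are forgotten.

\begin{prop}\label{marking}
We have
\[
Z_Y(t)=Z_Y^\circ(t+v''\one)_{\st},\qquad
Z^\circ_{\Xh,c}(u)=Z_{\Xh,c}(u-v'')_{\st}.
\]
Every coefficient on the right-hand sides is a finite sum.
\end{prop}

\begin{proof}
Let $\ci'$ be the stack of fully marked triples with an invariant set $A$ of rotated markings, such that the topological type is still stable without $A$. Forgetting $A$ gives $\kappa:\ci'\to\ci$.

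We first find the components that are contracted. Such a component is rational, has degree zero, and meets $A$. Its stabilizer therefore acts by a nontrivial rotation, and its points of $A$ are among the two fixed points. It has one or two other special points. These cannot be fixed, as there are at least three special points in all. So there are two, the rotation is an involution exchanging them, and both fixed points lie in $A$. The exchanged points are not markings, by stability without $A$, so they lie on nodes, and these nodes are distinct because no node is swapped. Call such a component a \emph{bridge}. If two bridges met, their involutions would force a whole connected component to be a cycle of bridges, which is unstable without $A$. Thus $\kappa$ contracts disjoint bridges to swapped nodes.

Conversely, from any triple we obtain a point of $\ci'$ by inserting a bridge at each swapped node and marking the unmarked rotated points. So $\kappa$ is bijective on points, which proves the finiteness. It is onto on automorphism groups. The kernel is one copy of $\nz/2$ for each orbit of bridges: the map $w\mapsto-w$, if the involution is $w\mapsto1/w$.

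In K-theory,
\[
T^{\vir}=R\Gamma(f^*T_X)-R\Gamma(\omega_{\log}^{-1})+\sum_e(N_e-\co),
\]
where the second term is the logarithmic tangent complex of the stack of curves, and $N_e-\co$ is supported on $\tau_e=0$. Under $\kappa$ the first term pulls back. The second pulls back up to the summand $\bigoplus_{p\in A}L_p^\vee$, which has no invariants. If a node $e$ is replaced by a bridge with nodes $e'$ and $e''$, then $\kappa^*N_e=N_{e'}\otimes N_{e''}$ and $\kappa^*\tau_e=\tau_{e'}\tau_{e''}$.

It follows that on the stacks of curves with automorphism, $\kappa$ is logarithmically \'etale. It extracts a square root of the smoothing parameter of each balanced swapped orbit, and it is otherwise unramified. So it is flat of degree $2^{-s}$, where $s$ is the number of unbalanced swapped orbits. By base change, $\kappa_*[\ci']^{\vir}=2^{-s}[\ci]^{\vir}$.

By \eqref{cyclic}, the last term of $T^{\vir}$ contributes to $\td^\phi$ one factor for each orbit of nodes. For an orbit of length $r$ it is $-z_O/(1-q_O)$ if $O$ is balanced, and $r/(1-q_O)$ otherwise. Inserting bridges preserves $z_O$ and $q_O$, and doubles $r$. Hence
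\[
\kappa^*\td^\phi(T^{\vir})=2^{-s}\,\td^\phi(T^{\vir})\prod_{\text{orbits in }A}(1-q_p).
\]
The powers of $2$ cancel when an integral over $\ci$ is pulled back to $\ci'$.

The remaining cotangent lines, the evaluation maps and $c(\fh_*[\Sigma])$ are unchanged by $\kappa$. Forgetting untwisted markings on maps to $Y$ gives a map from $\kappa^*V$ to the bundle $V$ with the input $\one$ along $A$. It is an isomorphism by \eqref{factor}, since the space of a bridge labelled $(b,b',\one,\one)$ is a line if $b'=b^*$ and is zero otherwise. This proves the first formula, and likewise $Z_{\Xh,c}(u)=Z^\circ_{\Xh,c}(u+v'')_{\st}$. Replacing $u$ by $u-v''$ gives the second formula.
\end{proof}

Let $\Sigma^\circ\subset\Sigma$ be the complement of the images of the markings and nodes. Let $Z^\nu$ be obtained from $Z^\circ_{\Xh,c}$ by multiplying the integrand by $\nu^{\eu(\Sigma^\circ)}$, taken component by component.

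\begin{prop}\label{dilaton}
We have $Z^\nu(u)=Z^\circ_{\Xh,c}(u+(\nu-1)v')_{\st}$. In each coefficient, the sum over the number of insertions of $v'$ converges absolutely.
\end{prop}

\begin{proof}
Take $\Sigma$ connected. Consider forgetting one orbit of unrotated markings $p$ with input $1-q$, the remaining type being stable. Let $W$ be the closed locus where the component carrying $p$ becomes unstable. Since all rotated points are marked, the quotient of that component is a rational curve with three special points. So it is rigid, and $\psi_p$ and $1-q_p$ vanish on $W$.

Away from $W$, the forgetful map has relative tangent bundle $\bigoplus L_p^\vee$, and the other cotangent lines are pulled back. The product of a class vanishing on $W$ and a class vanishing away from $W$ is zero. By \eqref{cyclic}, the integrand is therefore $-\psi_p$ times the pullback of the integrand without $p$.

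Components of the stack of curves contained in $W$ contribute nothing. The others map to the fully marked part of $\fk$, with fibres that compactify $\Sigma^\circ$ by finitely many points. Being an equidimensional map of smooth stacks, this is flat, and the virtual class pulls back. The degree of $\psi_p$ on a fibre is the degree of the logarithmic dualizing sheaf of $\Sigma$, namely $-\eu(\Sigma^\circ)$.

Thus one insertion multiplies the integrand by $(\nu-1)\eu(\Sigma^\circ)$, and it lowers $\eu(\Sigma^\circ)$ by one. Summing over $k$ insertions gives
\[
\sum_{k\ge0}\binom{\eu(\Sigma^\circ)}{k}(\nu-1)^k=\nu^{\eu(\Sigma^\circ)},
\]
which converges absolutely because $0<\nu\le1$.
\end{proof}

\section{Modular data and decomposition}

\subsection{The matrix $R$}

Let $\zeta=\be(k/m)$ have order $m$, and choose integers $k',m'$ with $kk'-mm'=1$. For $a,b\in\Lambda$, define
\begin{align*}
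R(\zeta)_{ab}&=\be\Bigl(\frac{kh_b+k'h_a}{m}\Bigr)\frac1{|G|}\sum_{\gamma\delta=\delta\gamma}
\chi_b(\gamma,\delta)\,\overline{\chi_a(\gamma^k\delta^m,\gamma^{m'}\delta^{k'})},\\
R(\zeta e^z)_{ab}&=R(\zeta)_{ab}\,e^{h_bz}.
\end{align*}
In particular, $R(1)$ is the matrix
\[
S_{ab}=\frac1{|G|}\sum_{\gamma\delta=\delta\gamma}\chi_a(\delta,\gamma)\chi_b(\gamma,\delta),
\]
and $S_{a\one}=\nu_a$. The matrices $S$ and $T=\operatorname{diag}(\be(h_b))$ are the \emph{modular data} of $G$.

\begin{lm}\label{unitary}
The matrix $R(\zeta)$ depends only on $\zeta$, is $\Aut(G)$-invariant and unitary, and satisfies $R(\zeta)_{ab^*}=(R(\zeta^{-1})^{-1})_{ba}$.
\end{lm}

\begin{proof}
Invariance is clear. Two choices of integers differ by the moves $(k',m')\mapsto(k'+m,m'+k)$ and $(k,m')\mapsto(k+m,m'+k')$. Since $\chi_b(\gamma,\gamma\delta)=\be(h_b)\chi_b(\gamma,\delta)$, these multiply the sum by $\be(-h_a)$ and $\be(-h_b)$ respectively, and the prefactor compensates. Unitarity holds because $(\gamma,\delta)\mapsto(\gamma^k\delta^m,\gamma^{m'}\delta^{k'})$ permutes the commuting pairs. Finally, compute $R(\zeta^{-1})$ with $(-k,m,-k',m')$ and substitute $\gamma^{-1}$ for $\gamma$. The identities $\chi_{b^*}(\gamma,\delta)=\overline{\chi_b(\gamma^{-1},\delta)}$ and $\chi_a(\xi,\eta^{-1})=\overline{\chi_a(\xi,\eta)}$ give $R(\zeta)_{ab^*}=\overline{R(\zeta^{-1})_{ab}}$.
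\end{proof}

\subsection{Traces}

The next lemma is a form of Frobenius' formula for a nontrivial fibration; compare \cite{Tu}.

\begin{lm}\label{frobenius}
Let $\Sigma$ be a closed connected Riemann surface mapping to $X$, and let $\Sigma^\circ$ be the complement of points $p_1,\dots,p_l$. Let $F_j$ be a conjugation-invariant function on the commuting pairs over $p_j$. Then
\[
\sum_{[P,\xi]}\frac{\prod_jF_j(\xi,\eta_j)}{|\Aut(P,\xi)|}
=\sum_{\fh}c(\fh_*[\Sigma])\,\nu^{\eu(\Sigma^\circ)}\prod_j\langle F_j,\chi_{\fh(p_j)}\rangle .
\]
Here $P$ is a section of $Y$ over $\Sigma^\circ$, $\xi$ is an automorphism of $P$, $\eta_j$ is the counterclockwise holonomy at $p_j$, and $\fh$ runs over the lifts $\Sigma\to\Xh$.
\end{lm}

\begin{proof}
The pairs $(P,\xi)$ are the sections of $IY$ over $\Sigma^\circ$. Triangulate $\Sigma$ finely, with the $p_j$ inside distinct faces. The left side is a sum over objects of $IY$ at the vertices, each weighted by $1/|\Aut|$, and over isomorphisms along the edges. Each face contributes a function of its holonomy. This is $F_j=\sum_a\langle F_j,\chi_a\rangle\chi_a$ if the face contains $p_j$, and otherwise it is the delta function $\sum_a\nu_a\chi_a$ at the identity.

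Expand, so that each face has a label $a$, and sum over the isomorphism along an edge. By Schur orthogonality the result is zero unless the two adjacent labels agree. So the labels form a lift $\fh$. When they agree, the edge contributes $\nu_a^{-1}$, and the two traces are reconnected across it by an isomorphism of representatives and its inverse. One closed trace remains at each vertex, running clockwise. Summed over the object at that vertex, it gives $\nu_a$ times the scalar in the definition of $c$. The total exponent of $\nu$ is $\eu(\Sigma)-l$.
\end{proof}

\begin{prop}\label{trace}
Let $(C,f,\phi)$ be fully marked, with $C$ smooth and $\Sigma$ connected. Label the $j$th marked orbit by $b_j$, and let $p_j$ be its image in $\Sigma$. Then
\[
\tr(\phi\mid V_C)=\sum_{\fh:\Sigma\to\Xh}c(\fh_*[\Sigma])\,\nu^{\eu(\Sigma^\circ)}\prod_jR(\zeta_j)_{\fh(p_j),b_j}.
\]
\end{prop}

\begin{proof}
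Write $\zeta_j=\be(k_j/m_j)$. The trace is a sum over sections $P$ on $C^\circ$ together with a lift $\tilde\phi$ of $\phi$. The map $\phi^{r_j}$ multiplies the tangent vector $v_j$ by $\be(-k_j/m_j)$. So by \eqref{transport},
\[
\tr(\phi\mid V_C)=\sum_{[P,\tilde\phi]}\frac1{|\Aut(P,\tilde\phi)|}
\prod_j\be\Bigl(\frac{k_jh_{b_j}}{m_j}\Bigr)\chi_{b_j}(\gamma_j,\delta_j),
\qquad\delta_j=\Pi_{k_j/m_j}\tilde\phi^{\,r_j}.
\]

Since the triple is fully marked, $C^\circ\to\Sigma^\circ$ is a $\nz/M$-torsor, where $M=r_jm_j$ is the order of $\phi$. Its clockwise monodromy at $p_j$ is $r_jk'_j$ modulo $M$. As $H_1(\Sigma^\circ,\nz)$ is free, it lifts to a $\nz$-torsor. Choose the $k_j'$ so that the monodromies of the lift are exactly $r_jk'_j$. These add up to zero, so
\begin{equation}\label{sumzero}
\sum_jk'_j/m_j=0.
\end{equation}

Pull $(P,\tilde\phi)$ back to the $\nz$-torsor and divide by $\nz$. This gives a section of $Y$ over $\Sigma^\circ$ with the automorphism $\xi=\tilde\phi^M$. The construction is an equivalence of groupoids, since the lift identifies $[C^\circ/\nz]$ with $\Sigma^\circ\times\mathcal B\nz$. At $p_j$, using $\gamma_j=\Pi_{-1}$ and $k_jk_j'-m_jm_j'=1$, we find
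\[
\xi=\gamma_j^{k_j}\delta_j^{m_j},\qquad
\eta_j=\Pi_{1/m_j}\tilde\phi^{\,r_jk'_j}=\gamma_j^{m'_j}\delta_j^{k'_j}.
\]
Apply Lemma~\ref{frobenius} with $F_j(\xi,\eta_j)=\be(k_jh_{b_j}/m_j)\chi_{b_j}(\gamma_j,\delta_j)$. Then
\[
\langle F_j,\chi_a\rangle=\be(-k'_jh_a/m_j)\,R(\zeta_j)_{ab_j}.
\]
The function $h$ is constant along a lift $\fh$, so the extra phases cancel by \eqref{sumzero}.
\end{proof}

\begin{rem}
Take $Y=\bg$, $\phi=1$ and $n\ge1$, and let $E_i$ be the regular representation of $C(\gamma_i)$ on the sector $[\gamma_i]$. The rank of $V$ is then $\prod_i|C(\gamma_i)|$ times the number $\Omega_g^G(\gamma_1,\dots,\gamma_n)$ of \cite[Proposition 3.4]{JK}. Proposition~\ref{trace} gives
\[
\Omega^G_g(\gamma_1,\dots,\gamma_n)=\sum_{\rho\in\operatorname{Irr}G}
\Bigl(\frac{\dim\rho}{|G|}\Bigr)^{2-2g-n}\prod_i\frac{\tr\rho(\gamma_i)}{|C(\gamma_i)|}.
\]
This is \cite[Proposition 4.2]{JK} in the basis of conjugacy classes, from which the factorization and the Virasoro constraints of that paper follow.
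\end{rem}

\subsection{The decomposition theorem}

For $q_i=\zeta_ie^{z_i}$, put
\[
D(q_1,q_2)=\frac{R(q_1)R(q_2^{-1})^{-1}-1}{1-q_1q_2}.
\]
The numerator is $R(\zeta_1)e^{(z_1+z_2)h}R(\zeta_2^{-1})^{-1}-1$, where $h=\operatorname{diag}(h_b)$. So $D$ is a power series in $z_1+z_2$, even when $\zeta_1\zeta_2=1$. Let $\iota$ be the inclusion of $\Xh\times_X\Xh$ in $\Xh\times\Xh$, and let $\td_r=\prod x_i/(1-e^{-rx_i})$, where the $x_i$ are the Chern roots of $T_X$. The bivector
\[
D_r=\iota_*(D/\td_r)\in\prod_{\zeta_1,\zeta_2}(H\otimes H)[[z_1,z_2]]
\]
defines a second-order operator $\partial^2_{D_r}$ with constant coefficients in the variables $u_r$. Put
\[
\Delta=\sum_{r\ge1}\frac r2\,\partial^2_{D_r}.
\]
The operator $e^\Delta$ acts on polynomials, and hence on our potentials coefficient by coefficient.

\begin{thm}\label{main}
For every finite group $G$ and every $G$-gerbe $Y$ over a smooth projective variety,
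\begin{equation}\label{decomp}
Z_Y^\circ(t)=\bigl(e^\Delta Z^\nu\bigr)(u)\Big|_{u_r(q)=R(q)t_r(q)}.
\end{equation}
Thus $Z_Y$ is obtained from $Z_{\Xh,c}$ by the shifts $-v''$ and $(\nu-1)v'$, the operator $e^\Delta$, the substitution $u=Rt$, and the shift $v''\one$, with unstable terms deleted at each shift.
\end{thm}

\begin{proof}
The second assertion follows from the first by Propositions~\ref{marking} and~\ref{dilaton}.

Work in a chart centred at a fully marked triple. Since no node is swapped, the branches at an orbit $O$ of nodes form two orbits of the same length, with eigenvalues $\zeta_1$ and $\zeta_2$ and with $\zeta_O=\zeta_1\zeta_2$. An invariant labelling gives them the labels $b$ and $b^*$. In \eqref{chernform}, apply Proposition~\ref{trace} to each component of $\Ct/\phi$. We obtain a sum over the lifts $\fh$ of $\Ct/\phi$ to $\Xh$, with weight $c(\fh_*[\Ct/\phi])\nu^{\eu(\Sigma^\circ)}$. The $j$th marked orbit contributes $Rt_{r_j}(q_j)$, evaluated on the sheet $\fh(p_j)$. By Lemma~\ref{unitary}, an orbit $O$ whose branches lie on the sheets $a$ and $a'$ contributes
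\[
\sum_bR(\zeta_1)_{ab}\,e^{h_bz_O}R(\zeta_2)_{a'b^*}=\delta_{aa'}+(1-q_O)D_{aa'},
\]
where $z_O$ is substituted for $z_1+z_2$.

Expand the product over $O$. The term $\delta_{aa'}$ says that $\fh$ descends across the nodes of $O$. Therefore
\begin{equation}\label{expand}
\ch^\phi V=\sum_J\Theta_J\prod_{O\in J}(1-q_O),
\end{equation}
where $J$ runs over the sets of orbits of nodes, and
\[
\Theta_J=\sum_{\fh}c(\fh_*[C^J/\phi])\,\nu^{\eu(\Sigma^\circ)}\prod_{O\in J}D\;\prod_jRt_{r_j}(q_j).
\]
Here $C^J$ is $C$ cut along $J$, and the sum is over the lifts of $C^J/\phi$.

Let $\ci^{\mathrm{cut}}$ be the stack of fully marked triples with a choice of $J$. It is finite and unramified over $\ci$. The lifts of $C^J/\phi$ and their weights are locally constant on it. So the $\Theta_J$ define a closed form on a neighbourhood of $\ci^{\mathrm{cut}}$. If the tubes are thin enough, this neighbourhood contains the support of $\prod_{O\in J}(1-q_O)$. We may therefore integrate \eqref{expand} term by term.

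On $\ci^{\mathrm{cut}}$, the normalization sequence gives
\[
T^{\vir}(C)=T^{\vir}(C^J)+\sum_{O\in J}\sum_{e\in O}(N_e-T_X).
\]
The copies of $T_X$ along an orbit of length $r$ contribute $1/\td_r$ to $\td^\phi$. By \eqref{cyclic}, the product $(1-q_O)\td^\phi(\bigoplus_{e\in O}N_e)$ is $1$ if $O$ is unbalanced. If $O$ is balanced, it is the localized Euler class $-y_O$ of the divisor of $O$ in $\fk$. In both cases, capping with it restricts $[\ci]^{\vir}$ to the locus where $O$ persists. By the splitting axiom \cite{Be}, applied to the quotient curves, the result is the virtual class of the cut triples pulled back along one diagonal of $X$ for each $O\in J$.

The sum over $\fh$ turns this into an integral over fully marked triples with target $\Xh$, because $\Xh\to X$ is \'etale. Each diagonal becomes $\Xh\times_X\Xh$. So the integrand is that of $Z^\nu$, with $Rt$ at the original markings and $D_r$ at the two orbits of branches of each $O\in J$.

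Finally, a point of $\ci^{\mathrm{cut}}$ is the same as a fully marked triple with a set of disjoint unordered pairs of marked orbits, together with an equivariant bijection within each pair. Two orbits of length $r$ admit $r$ such bijections. So $\frac r2\partial^2_{D_r}$ sums over the choice of one pair of length $r$, and $e^\Delta$ sums over all sets of pairs. This proves \eqref{decomp}.
\end{proof}

\begin{rem}
Since $R(v'\one)=\nu v'$, the shifts fit together. With $v=v'+v''$, the arguments of $Z_Y(t)$ and $Z_{\Xh,c}(u)$ are related by $u+v=R(t+v\one)$. The substitution is thus linear after Givental's dilaton shift by $1-q$.

For a gerbe banded by an abelian group of order $k$, the cover $\Xh$ consists of $k^2$ copies of $X$, as predicted in \cite{SZ,HMSZ}, and $\nu=1/k$.
\end{rem}

\subsection{Classifying stacks}

When $X$ is a point, $\Xh=\Lambda$ and $c=1$. We obtain the K-theoretic counterpart of \cite[Proposition 4.3]{JK}.

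\begin{crl}\label{bg}
The potential $Z_{\bg}$ is obtained by the operations of Theorem~\ref{main}, with $D_r=D$, from the product $\prod_{a\in\Lambda}Z_{pt}(u_a)$ of K-theoretic potentials of a point.
\end{crl}

\begin{crl}
Let $G$ and $G'$ be finite groups. A bijection between their sets $\Lambda$ which preserves $\one$ and $h$ identifies $Z_{\bg}$ with $Z_{\mathcal BG'}$ if and only if it preserves $S$.
\end{crl}

\begin{proof}
The substitutions $(\gamma,\delta)\mapsto(\delta,\gamma^{-1})$ and $(\gamma,\delta)\mapsto(\gamma,\gamma\delta)$ generate $SL_2(\nz)$. So the character sum in $R(\zeta)$ is a word in $S^{\pm1}$ and $T^{\pm1}$ which does not depend on $G$. As $\nu_a=S_{a\one}$, sufficiency follows from Corollary~\ref{bg}.

Conversely, the genus-zero three-point invariant of $(a,b,d^*)$ is the multiplicity $N_{ab}^d$ of $d$ in the convolution $a*b$. These invariants and $\one$ determine the duality, and hence the convolution ring. The total dimension $\dim d$ is the unique positive character of this ring, and $\sum_d(\dim d)^2=|G|^2$. The tautological automorphism of $a*b$ acts on $a_\gamma\otimes b_\delta$ by $\gamma\delta$, and preserves this summand only if $\gamma$ and $\delta$ commute. Taking its trace gives
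\[
\sum_dN_{ab}^d\,\be(h_d)\dim d=\be(h_a+h_b)\,|G|\,S_{ab},
\]
which recovers $S$.
\end{proof}

\begin{rem}
For $G\ne1$ the theory of $\bg$ is not a direct sum of rescaled point theories. Choose $\gamma\ne1$ and an irreducible representation $\rho$ of $G$ with $\rho(\gamma)\ne1$. Let $a=([1],\rho)$ and $b=([\gamma],1)$, so that $h_a=h_b=0$. In a direct sum of point theories, the genus-zero invariant of $(a,b,a^*,b^*)$ would be a contraction of three-point invariants. By \eqref{factor} it would then equal the rank of $V$ on $\M_{0,4}\cong\mathbb P^1$. Its actual value is $\operatorname{rank}V+\deg V$.

By Proposition~\ref{chern}, $-\deg V$ is the sum of the exponents $h_{b_e}$ at the three boundary points, counted with multiplicity. This is positive, because $a*b$ has a summand with $h\ne0$. For $G=\nz/2$ one finds $V=\co(-1)$, and the invariant is $0$ instead of $1$. In \eqref{decomp} the difference comes from $\Delta$, which contributes $-\frac12$ at each of two boundary points.
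\end{rem}

\end{document}
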